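\documentclass[letterpaper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]

\newcommand{\df}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tauc}{\tau_{\text{cut}}}
\newcommand{\eq}[1]{eq.~\eqref{eq:#1}}
\newcommand{\Sec}[1]{Sec.~\ref{sec:#1}}

\title{N$^3$LO Power Corrections for $0$-jettiness Subtractions Beyond Leading Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the next-to-leading logarithmic power corrections to the $0$-jettiness distribution for Drell-Yan and for Higgs production in gluon fusion.
The results cover all partonic channels and are differential in the invariant mass and rapidity of the color singlet.
They include the $\alpha_s^3\ln^4\tau$ term at N$^3$LO, where only the $\ln^5\tau$ term was available, and the $\alpha_s^2\ln^2\tau$ term at NNLO, so far known from numerical fits.
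We assign independent Laplace variables to the two beam hemispheres.
The cancellation of poles then limits the power of the logarithm of one variable, while the logarithms of the other follow from DGLAP evolution.
One-loop calculations and the two-loop splitting functions therefore fix the first two logarithmic towers to all orders, up to Glauber effects beyond N$^3$LO, and we give both towers in closed form.}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

With the three-loop beam functions~\cite{Ebert:2020unb} and soft function~\cite{Baranowski:2024vxg,Buonocore:2026} available, $N$-jettiness subtraction~\cite{Boughezal:2015dva,Gaunt:2015pea} can be applied to color singlet production at next-to-next-to-next-to-leading order (N$^3$LO).
Its accuracy is limited by power corrections in the slicing parameter, which at this order carry up to five powers of a large logarithm.

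Let $Q$ and $Y$ be the mass and rapidity of the color singlet, and let $x_{a,b}=Qe^{\pm Y}/E_{\rm cm}$.
The beams $a$ and $b$ point along $n^\mu=(1,0,0,1)$ and $\bar n^\mu=(1,0,0,-1)$.
We use dimensionless light-cone components, in terms of which the leptonic $0$-jettiness~\cite{Stewart:2009yx,Stewart:2010tn} is
\begin{equation}
 \tau=\sum_i\min\{k_i^+,k_i^-\}\,,\qquad k^+=\frac{e^{Y}n\cdot k}{Q}\,,\qquad k^-=\frac{e^{-Y}\bar n\cdot k}{Q}\,.
\end{equation}
The sum runs over the final state partons.
If the cross section below $\tauc$ is replaced by its leading power approximation, the dominant error is the integral up to $\tauc$ of the next-to-leading power (NLP) distribution
\begin{equation}\label{eq:NLPseries}
 \frac{\df\sigma^{\rm NLP}}{\df Q^2\df Y\df\tau}=\sum_{n\ge1}a_s^n\sum_{m=0}^{2n-1}c_{n,m}\ln^m\tau\,,\qquad a_s=\frac{\alpha_s(Q)}{4\pi}\,.
\end{equation}
We call $c_{n,2n-1}$ the leading logarithmic (LL) and $c_{n,2n-2}$ the next-to-leading logarithmic (NLL) coefficients.

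The LL coefficients were computed through NNLO in refs.~\cite{Moult:2016fqy,Boughezal:2016zws,Moult:2017jsg}, and at N$^3$LO by Vita~\cite{Vita:2024ypr}, whose result we extend.
The NLL coefficient is known at NLO~\cite{Boughezal:2018mvf,Ebert:2018lzn}, by now also for general color singlets in $q\bar q$ annihilation~\cite{Agarwal:2025}.
At NNLO it has been fitted to Monte Carlo data~\cite{Moult:2016fqy,Moult:2017jsg}, and at N$^3$LO the error estimates of ref.~\cite{Vita:2024ypr} assume $c_{3,4}=c_{3,5}$.
For thrust the LL series has been resummed~\cite{Moult:2018jjd,Moult:2019uhz,Beneke:2020ibj,Beneke:2022obx}.
Going further with subleading power factorization is made difficult by endpoint divergences; see ref.~\cite{Beneke:2026} for the recent status in deep-inelastic scattering.
We are not aware of an analytic NLL result for $0$-jettiness beyond NLO.

In this work we calculate $c_{n,2n-2}$ for every $n$.
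The general result is \eq{master}, and its N$^3$LO terms are given in eqs.~\eqref{eq:DY3} and \eqref{eq:H3}.
The method is to split $\tau$ into two small parameters, so that each NLP term is of leading power in one of them.
Two earlier ideas enter.
Lustermans, Michel and Tackmann~\cite{Lustermans:2019cau} observed that, for rapidity spectra, the leading power in one threshold variable contains the NLP terms of the soft limit (see also refs.~\cite{Ebert:2020lxs,Devoto:2026}).
The use of pole cancellation to constrain subleading power logarithms goes back to refs.~\cite{Vogt:2010cv,Almasy:2010wn} at large $x$ and to ref.~\cite{Moult:2016fqy} for $N$-jettiness.

As in refs.~\cite{Moult:2016fqy,Vita:2024ypr}, we take the expansion of the cross section to be given by hard, collinear and soft regions~\cite{Beneke:1997zp}, and we use standard collinear factorization at leading power.
No subleading power factorization theorem or exponentiation hypothesis is needed.
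Glauber exchange between spectators, which affects beam thrust from $\cO(\alpha_s^4)$~\cite{Gaunt:2014ska,Zeng:2015iba}, is not included, so beyond N$^3$LO our formula describes the factorizing part of the cross section.
Quarks are massless, Higgs production is treated in the heavy top limit, and we integrate over the decay of the color singlet.

\section{$0$-jettiness With Two Laplace Variables}\label{sec:two}

We consider the weighted cross section
\begin{equation}\label{eq:Sigma}
 \Sigma(N_a,N_b)=\int\frac{\df\sigma}{\df Q^2\df Y}\,W\,,\qquad
 W=\prod_i e^{-\min\{N_ak_i^+,\,N_bk_i^-\}}\,,
\end{equation}
where the integral runs over the QCD radiation, and we define $L_{a,b}=\ln(N_{a,b}e^{\gamma_E})$.
For $N_a=N_b=N$ this is the Laplace transform of the $\tau$ distribution.

\subsection{Modes and Power Expansion}

For large $N_a$ and $N_b$ the modes are as follows, with $k_\perp^2\sim Q^2k^+k^-$ in each case.
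\begin{center}
\begin{tabular}{l|cccc}
 & hard & $n$-collinear & $\bar n$-collinear & soft\\ \hline
 $(k^+,k^-)$ & $(1,1)$ & $(1/N_a,1)$ & $(1,1/N_b)$ & $(1/N_a,1/N_b)$\\
 factor per loop & $1$ & $N_a^{\eps}$ & $N_b^{\eps}$ & $(N_aN_b)^{\eps}$
\end{tabular}
\end{center}
The last row is the non-integer part of the scaling of a loop or phase space integral in $d=4-2\eps$ dimensions.
Hard modes are virtual, since real hard emissions are exponentially suppressed by $W$.

Each region is a series in $\lambda_{a,b}=N_{a,b}^{-1/2}$, and only even powers survive.
To see this, note that the spin-summed integrand depends only on scalar products, and odd powers of $\lambda_a$ enter these only through transverse momenta.
Changing the sign of $\lambda_a$ is thus the same as reversing all $n$-collinear and soft transverse momenta.
A transverse product between two different modes is always smaller than the virtuality of a line carrying both, so it is expanded out of all denominators.
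The expanded denominators and the constraints are therefore invariant under the reversal, and terms odd in $\lambda_a$ integrate to zero.
The same holds for $\lambda_b$, so in particular there is no $\lambda_a\lambda_b$ term.

Negative powers are absent because soft and collinear singularities are at most logarithmic. Hence
\begin{equation}\label{eq:double}
 \Sigma(N_a,N_b)=\sum_{r,s=0}^{\infty}\frac{\Sigma^{(r,s)}(L_a,L_b)}{N_a^r\,N_b^s}\,.
\end{equation}
The NLP term of the $\tau$ distribution comes from $\Sigma^{(1,0)}+\Sigma^{(0,1)}$ at $L_a=L_b=L$.
The two are related by exchanging the beams, so it is enough to calculate $\Sigma^{(1,0)}$.
To return to $\tau$ space we use
\begin{equation}\label{eq:Laplace}
 \int_0^\infty\df\tau\,e^{-N\tau}\tau^{-\eta}=\Gamma(1-\eta)N^{\eta-1}=\frac{e^{\eta L}}{N}\big[1+\cO(\eta^2)\big]\,.
\end{equation}
It shows that $L^m/N$ corresponds to $(-\ln\tau)^m+\cO(\ln^{m-2}\tau)$.
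At NLL we can simply replace $L$ by $-\ln\tau$.

\subsection{Consistency Relations}\label{sec:consistency}

A region with only hard and $\bar n$-collinear modes does not depend on $N_a$ and cannot contribute to $\Sigma^{(1,0)}$.
At order $a_s^n$ every bare contribution therefore scales as $N_a^{m\eps}$ with $1\le m\le n$.
The $\overline{\rm MS}$ counterterms of the coupling, the effective Higgs vertex and the parton distribution functions (PDFs) are independent of $N_a$ and multiply lower order terms of the same form.
The renormalized $\cO(a_s^n)$ coefficient of $\Sigma^{(1,0)}$ in $d$ dimensions is then
\begin{equation}
 S_n=\sum_{m=1}^{n}T_m(\eps,L_b)\,e^{m\eps L_a}\,,\qquad\text{so that}\qquad
 \prod_{m=1}^n\Big(\frac{\partial}{\partial L_a}-m\eps\Big)S_n=0\,.
\end{equation}
The $T_m$ have poles in $\eps$, but $S_n$ does not, because $\Sigma$ is finite power by power.
The $\eps^0$ term of the second equation then says that $\partial^nS_n/\partial L_a^n=0$ at $\eps=0$.
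Repeating the argument for $L_b$, where $0\le m\le n$, we find
\begin{equation}\label{eq:degree}
 \Sigma^{(1,0)}=\sum_{n\ge1}a_s^n\sum_{p=0}^{n-1}\sum_{q=0}^{n}s^{(n)}_{p,q}\,L_a^pL_b^q\,.
\end{equation}
The LL term is $s^{(n)}_{n-1,n}$ and the NLL term is $s^{(n)}_{n-2,n}+s^{(n)}_{n-1,n-1}$.
Thus \emph{only the two highest powers of $L_b$ are needed at each order}.

\subsection{Collinear Factorization at Fixed $N_a$}

Since $\Sigma^{(1,0)}$ is of leading power in $1/N_b$, we can first take $N_b\to\infty$ at fixed $N_a$.
In this limit only the hard and $\bar n$-collinear regions have a scale.
When we later expand in $1/N_a$, the first splits into the hard and $n$-collinear modes above, and the second into the $\bar n$-collinear and soft modes.

Let $\xi_a=p_a^-$ and $\xi_b=p_b^+$ be the momenta of the partons entering the hard process, so that $\xi_a=\xi_b=1$ at Born level.
For hard emissions, which can now be real, the minimum in \eq{Sigma} is always $N_ak_i^+$.
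By momentum conservation their total weight is $e^{-N_a(\xi_b-q^+)}$, where $q$ is the color singlet momentum.
Leading power collinear factorization gives
\begin{equation}\label{eq:fact}
 \Sigma=x_ax_b\sum_{i,j}\int\df\xi_a\df\xi_b\,f_i(x_a\xi_a,\mu)\,\Big[e^{-N_a\xi_b}\hat f_j(\xi_b,\mu)\Big]
 \int\frac{\df\hat\sigma_{ij}(\mu)}{\df Q^2\df Y}\,e^{N_aq^+}+\cO(1/N_b)\,.
\end{equation}
Here $\hat f_j(\xi)$ is the matrix element that defines the PDF $f_j(x_b\xi)$, with the weight $W$ inserted on its final state.

The last factor in \eq{fact} is the ordinary partonic cross section, integrated against a function of $q$ alone.
Its collinear poles are removed by the usual PDF counterterms.
The square bracket stands in place of a PDF and consequently obeys the $\overline{\rm MS}$ DGLAP equation, much as nucleon energy correlators do~\cite{Liu:2022wop}.
Equivalently,
\begin{equation}\label{eq:K}
 \frac{\df\hat f}{\df\ln\mu^2}=K\hat f\,,\qquad
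 (K\phi)_i(\xi)=\sum_j\int_0^1\frac{\df z}{z}\,P_{ij}(z)\,e^{-N_a\xi u}\,\phi_j(\xi/z)\,,\qquad u=\frac{1-z}{z}\,,
\end{equation}
with $P=\frac{\alpha_s}{4\pi}P^{(0)}+(\frac{\alpha_s}{4\pi})^2P^{(1)}+\dots$.

Each $\bar n$-collinear loop comes with $(\mu^2N_b/Q^2)^\eps$, so the matching of $\hat f$ onto the PDFs is free of $L_b$ at $\mu_b^2=Q^2e^{-L_b}$.
We write $t=\ln(Q^2/\mu^2)$ and $a_t=\alpha_s(\mu)/(4\pi)$, so that $\df a_t/\df t=\beta_0a_t^2+\dots$ with $\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$. Then
\begin{equation}\label{eq:solution}
 \Sigma=\sum_c\hat\sigma_c^{\rm LO}\,\big(h^{(0)}+a_sh^{(1)}+\dots\big)\,
 \mathrm{T}\exp\Big[\int_0^{L_b}\!\df t\,K(t)\Big]\big(1+a_{L_b}I^{(1)}+\dots\big)f(\mu_b)\,,
\end{equation}
where $\mathrm{T}$ puts smaller $t$ to the left.
The index $c$ is the Born parton from beam $b$ and $\bar c$ is its partner from beam $a$.
The functional $h$ is the hard factor at $\mu=Q$, including the PDF of beam $a$.
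It is normalized to $h^{(0)}\phi=f_{\bar c}(x_a)\phi_c(1)$, which defines $\hat\sigma^{\rm LO}_c$.

The evolution in \eq{solution} is single logarithmic in $L_b$.
The terms $a_s^nL_b^n$ come from one-loop evolution.
The terms $a_s^nL_b^{n-1}$ contain exactly one insertion of $h^{(1)}$, $I^{(1)}$, $P^{(1)}$ or the two-loop $\beta$ function.
Everything else has at most $n-2$ powers of $L_b$.
By \eq{degree} the sum of these remaining terms has total degree at most $2n-3$, whatever powers of $L_a$ they contain individually.

\section{Next-to-Leading Logarithmic Power Corrections}\label{sec:NLL}

We now expand $K$, $I^{(1)}$ and $h^{(1)}$ to first order in $1/N_a$ and insert them in \eq{solution}.

\subsection{Evolution Kernel}

The $d$-dimensional real emission splitting functions are
\begin{align}\label{eq:P0}
 \hat P_{qq}&=2C_F\Big[\frac{1+z^2}{1-z}-\eps(1-z)\Big]\,,&
 \hat P_{qg}&=2T_F\Big[1-\frac{2z(1-z)}{1-\eps}\Big]\,,\nn\\
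 \hat P_{gq}&=2C_F\Big[\frac{1+(1-z)^2}{z}-\eps z\Big]\,,&
 \hat P_{gg}&=4C_A\frac{(1-z+z^2)^2}{z(1-z)}\,,
\end{align}
where $q$ is a single quark or antiquark flavor and $T_F=1/2$.
One obtains $P^{(0)}_{ij}$ by setting $\eps=0$, reading $1/(1-z)$ as a plus distribution and adding $B_i\delta_{ij}\delta(1-z)$.
The residues $A_i$ at $z=1$ and the $B_i$ are
\begin{equation}
 A_q=4C_F\,,\qquad A_g=4C_A\,,\qquad B_q=3C_F\,,\qquad B_g=\beta_0\,.
\end{equation}
Using $\df z/[z(1-z)]=\df u/u$ and $\xi/z=\xi(1+u)$, we have at small $u$
\begin{equation}\label{eq:smallu}
 \frac{\df z}{z}\,\hat P_{ij}(z,\eps)\,\phi_j(\xi/z)=\df u\Big[\frac{A_i\delta_{ij}}{u}+(1-\eps\,e_{ij})\cD_{ij}+\cO(u)\Big]\phi_j(\xi)\,.
\end{equation}
The only nonzero entries of $\cD$ and $e$ are
\begin{equation}\label{eq:D}
 \cD_{ii}=A_i(\xi\partial_\xi-1)\,,\qquad\cD_{qg}=2T_F\,,\qquad\cD_{gq}=2C_F\,,\qquad e_{gq}=1\,.
\end{equation}

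The two-loop splitting functions~\cite{Curci:1980uw,Furmanski:1980cm} behave for $z\to1$ as
\begin{align}\label{eq:P1}
 P^{(1)}_{ii}&=\frac{A_i^{(1)}}{(1-z)_+}+B_i^{(1)}\delta(1-z)+A_i^2\ln(1-z)+\cO(1)\,,\nn\\
 P^{(1)}_{qg}&=4T_F(C_F-C_A)\ln^2(1-z)+\cO(1)\,,\nn\\
 P^{(1)}_{gq}&=4C_F\big[(C_A-C_F)\ln^2(1-z)+(\beta_0+2C_A-5C_F)\ln(1-z)\big]+\cO(1)\,,
\end{align}
and all other entries vanish at $z=1$.
The constants $A_i^{(1)}$ and $B_i^{(1)}$ will not be needed.

The exponential in \eq{K} restricts $u$ to be $\cO(1/N_a)$. Integrating over $u$ gives
\begin{align}\label{eq:Kexp}
 K^{(0)}_{ij}&=\delta_{ij}\big[B_i-A_i(L_a+\ln\xi)\big]+\frac{\cD_{ij}}{N_a\xi}\,,\\
 K^{(1)}_{ij}\big|_{\xi=1}&=\delta_{ij}\,\cO(L_a)+\frac{1}{N_a}\Big[\Big(\frac{\Delta_{ij}}{2}L_a^2+r_{ij}L_a\Big)\cD_{ij}-\delta_{ij}A_i^2L_a+\cO(1)\Big]\,,\nn
\end{align}
where
\begin{equation}
 \Delta_{ij}=A_i-A_j\,,\qquad r_{ii}=r_{qg}=0\,,\qquad r_{gq}=10C_F-4C_A-2\beta_0\,.
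\end{equation}

\subsection{Collinear Matching at One Loop}

A collinear emission with $k^+=\xi u$ has the measure
\begin{equation}
 \frac{\alpha_s}{4\pi}\,\frac{\df z}{z}\,\hat P(z,\eps)\,\frac{(e^{\gamma_E}\mu^2)^\eps}{\Gamma(1-\eps)}\frac{\df k_T^2}{(k_T^2)^{1+\eps}}\,,\qquad k_T^2=Q^2k^+k^-\,.
\end{equation}
With $w=N_ak^+$ and $w'=N_bk^-$, its weight is $e^{-w}+\theta(w-w')(e^{-w'}-e^{-w})$.
The first term gives a scaleless integral, as do the virtual corrections.
For the second, an integration by parts gives
\begin{equation}
 \int_0^w\frac{\df w'}{w'^{\,1+\eps}}\big(e^{-w'}-e^{-w}\big)=-\frac{\Gamma(1-\eps)-\Gamma(1-\eps,w)}{\eps}\,,
\end{equation}
in terms of the upper incomplete gamma function. At $\mu=\mu_b$ we obtain
\begin{equation}\label{eq:Ibare}
 (I^{(1)}_{\rm bare}\phi)(\xi)=-\frac1\eps\int_0^1\frac{\df z}{z}\,\hat P(z,\eps)\,(\xi u)^{-\eps}\Big[1-\frac{\Gamma(1-\eps,w)}{\Gamma(1-\eps)}\Big]\phi(\xi/z)\,.
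\end{equation}
Its pole is $(K^{(0)}-P^{(0)}\otimes)/\eps$.
This is the sum of the ultraviolet pole required by \eq{K} and the infrared pole of the PDF.

The first term in the bracket of \eq{Ibare} does not depend on $N_a$.
In the second we use \eq{smallu} and $\int_0^\infty\df w\,w^{\nu-1}\Gamma(1-\eps,w)=\Gamma(1-\eps+\nu)/\nu$, with the result
\begin{equation}
 N_a^\eps\,\frac{\Gamma(1-2\eps)}{\Gamma(1-\eps)}\Big[-\frac{A_i\delta_{ij}}{\eps^2}+\frac{1-2\eps}{\eps(1-\eps)}\,\frac{(1-\eps\,e_{ij})\cD_{ij}}{N_a\xi}\Big]\,.
\end{equation}
The prefactor is $e^{\eps L_a}[1+\cO(\eps^2)]$, so the renormalized matching coefficient is
\begin{equation}\label{eq:I1}
 I^{(1)}_{ij}=-\frac{A_i}{2}L_a^2\,\delta_{ij}+(\text{independent of }N_a)+\frac{L_a-e_{ij}-1}{N_a\xi}\,\cD_{ij}\,.
\end{equation}

\subsection{Hard Factor at One Loop}

The virtual correction is independent of $N_a$.
For one real emission, momentum conservation at fixed $Q$ and $Y$ sets
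\begin{equation}
 \xi_a=k^-+\sqrt{1+k^+k^-}\,,\qquad\xi_b=k^++\sqrt{1+k^+k^-}\,.
\end{equation}
In units of $Q^2$, the invariants $2p_a\cdot p_b$, $2p_a\cdot k$ and $2p_b\cdot k$ are $s=\xi_a\xi_b$, $s_a=\xi_ak^+$ and $s_b=\xi_bk^-$.
We write the ratio of the averaged squared amplitude to the Born one as $4\pi\alpha_sM_{ij}/Q^2$, with $i$ from beam $a$ and $j$ from beam $b$. Then
\begin{equation}\label{eq:hreal}
 h^{(1)}_{\rm real}\phi=\frac{e^{\eps\gamma_E}}{\Gamma(1-\eps)}\sum_{i,j}\int\frac{\df k^+\df k^-}{(k^+k^-)^\eps}\,e^{-N_ak^+}\,\frac{f_i(x_a\xi_a)\,\phi_j(\xi_b)}{\xi_a\xi_b}\,M_{ij}\,.
\end{equation}
We trade $k^-$ for $z=1/\xi_a$ and expand in $\kappa\equiv k^+$.
With $u=(1-z)/z$ and $\rho=(1+z)/(2z)$, we have to first relative order
\begin{equation}\label{eq:kin}
 k^-=u\Big(1-\frac\kappa2\Big)\,,\quad\xi_b=1+\rho\kappa\,,\quad s=\frac{1+\rho\kappa}{z}\,,\quad s_a=\frac\kappa z\,,\quad s_b=u\Big(1+\frac{\kappa}{2z}\Big)\,.
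\end{equation}
The matrix element expands as $M_{ij}=\delta_{jc}\hat P_{\bar ci}/\kappa+M^{(0)}_{ij}+\cO(\kappa)$.
Integrating over $\kappa$ we find
\begin{equation}\label{eq:hexp}
 h^{(1)}_{\rm real}\phi=e^{\eps L_a}\sum_{i,j}\int\frac{\df z}{z}\,u^{-\eps}f_i\Big(\frac{x_a}{z}\Big)\Big[-\frac{\delta_{jc}}{\eps}\hat P_{\bar ci}(z,\eps)+\frac{G_{ij}(z,\eps)}{N_a}\Big]\phi_j(\xi)\Big|_{\xi=1}\,,
\end{equation}
where in four dimensions
\begin{equation}\label{eq:G}
 G_{ij}(z)=\delta_{jc}\,\frac{1+z}{2z}\,\hat P_{\bar ci}(z)\,(\xi\partial_\xi-1)+g_{ij}(z)\,,\qquad
 g_{ij}=M^{(0)}_{ij}-\frac12\delta_{jc}\hat P_{\bar ci}\,.
\end{equation}
The functions $g_{ij}$ are listed in \Sec{results}.

The $\eps$ dependence of $G_{ij}$ matters only in its pole at $z=1$, which is universal.
For $k^-\to0$ the emission is collinear to beam $b$, and $M_{ij}\to\delta_{i\bar c}\hat P_{cj}(1/(1+\kappa),\eps)/k^-$.
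We apply \eq{smallu} to this splitting and use $\df k^-(k^-)^{-1-\eps}=\df u\,u^{-1-\eps}(1+\eps\kappa/2)$ to get
\begin{equation}
 G_{ij}(z,\eps)\;\xrightarrow{z\to1}\;\frac{\delta_{i\bar c}}{1-z}\Big[(1-\eps\,e_{cj})\cD_{cj}+\frac\eps2A_c\delta_{cj}\Big]\,.
\end{equation}
We now insert $u^{-\eps}/(1-z)=-\delta(1-z)/\eps+1/(1-z)_++\cO(\eps)$ in \eq{hexp}.
The poles that depend on $N_a$ are those of $-h^{(0)}K^{(0)}/\eps$, as \eq{fact} requires.
The finite part is
\begin{align}\label{eq:h1}
 h^{(1)}\phi={}&\Big[\Big(\frac{A_c}{2}L_a^2+B_cL_a\Big)f_{\bar c}-L_a(P^{(0)}\otimes f)_{\bar c}\Big]\phi_c+(\text{independent of }N_a)\nn\\
 &+\frac{1}{N_a}\sum_j\Big[\sum_i(G_{ij}\otimes f_i)-f_{\bar c}\,(L_a-e_{cj})\cD_{cj}-f_{\bar c}\,\frac{A_c}{2}\delta_{cj}\Big]\phi_j\,.
\end{align}
Here the PDFs are evaluated at $x_a$, $\phi$ is evaluated at $\xi=1$, and $(G\otimes f)(x)=\int_x^1\frac{\df z}{z}G(z)f(x/z)$.
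From now on every $1/(1-z)$ in $G_{ij}$ is a plus distribution.

\subsection{Solution of the Evolution Equation}

We write $\Sigma^{(1,0)}=\sum_c\hat\sigma_c^{\rm LO}F$.
The PDFs enter $F$ through the combinations
\begin{align}\label{eq:lumis}
 X_0&=f_{\bar c}(x_a)f_c(x_b)\,,& X_j^a&=(P^{(0)}\otimes f)_{\bar c}(x_a)\,\cD_{cj}f_j(x_b)\,,\nn\\
 X_j&=f_{\bar c}(x_a)\,\cD_{cj}f_j(x_b)\,,& X_j^b&=f_{\bar c}(x_a)\,\cD_{cj}(P^{(0)}\otimes f)_j(x_b)\,,\nn\\
 \cG_j&=\sum_i(G_{ij}\otimes f_i)(x_a)\,f_j(x_b)\,,&\dot X_j&=X_j^a+X_j^b\,,
\end{align}
where $j$ is a parton flavor and $\xi\partial_\xi$ acts as $x_b\partial_{x_b}$.

At leading power $K^{(0)}$ is diagonal in flavor and acts by multiplication.
If the parton has flavor $c$ between $0$ and $t$ and flavor $j$ between $t$ and $L_b$, the evolution factor at $\xi=1$ is
\begin{equation}\label{eq:E}
 E_j(t)=\exp\Big[(B_c-A_cL_a)\int_0^t\df t'\,a_{t'}+(B_j-A_jL_a)\int_t^{L_b}\df t'\,a_{t'}\Big]\,.
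\end{equation}
Note that $E_c(t)=E_j(L_b)\equiv E$ for all $t$ and $j$.
Because of the $\ln\xi$ in \eq{Kexp}, moving $\cD_{cc}$ to the right through the evolution from $t$ to $L_b$ replaces it by
\begin{equation}\label{eq:commutator}
 \cD_{cc}-A_c^2\int_t^{L_b}\df t'\,a_{t'}\,.
\end{equation}

We count $L_a\sim L_b\sim L$ and $a_sL^2\sim1$, so that the LL and NLL terms of $F$ are $\cO(1/L)$ and $\cO(1/L^2)$.
Several insertions are suppressed by $1/L^2$ relative to the LL term and drop out.
These are the $N_a$-independent parts of $h^{(1)}$ and $I^{(1)}$, the unspecified terms in $K^{(1)}$, the two-loop running of the coupling and of the PDFs, and the action of the derivative in $G_{ij}$ on the evolution factor.

The single power of $1/N_a$ can come from the evolution, from the hard factor or from the matching.
Keeping for the moment the PDF of beam $b$ at the scale $\mu_b$, the three contributions are
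\begin{align}
 F_K={}&\sum_j\int_0^{L_b}\!\df t\,a_tE_j(t)\Big\{\Big[1+\frac{L_a^2}{2}\big(a_sA_c-a_{L_b}A_j+a_t\Delta_{cj}\big)+a_sL_a(B_c+r_{cj})\Big]X_j-a_sL_aX_j^a\Big\}\nn\\
 &-a_s^2A_c^2\Big(\frac{L_b^2}{2}+L_aL_b\Big)EX_0\,,\label{eq:FK}\\
 F_h={}&a_s\sum_jE_j(0)\big[\cG_j-(L_a-e_{cj})X_j\big]+\Big(a_s^2A_c^2L_aL_b-a_s\frac{A_c}{2}\Big)EX_0\,,\label{eq:Fh}\\
 F_I={}&a_{L_b}E\sum_j(L_a-e_{cj}-1)X_j\,.\label{eq:FI}
\end{align}
The three $L_a^2$ terms in $F_K$ come from $h^{(1)}$, $I^{(1)}$ and $K^{(1)}$, in this order.
In its second line, the $L_b^2$ term comes from \eq{commutator} and the $L_aL_b$ term from the diagonal entry of $K^{(1)}$.
The $L_aL_b$ term in $F_h$ comes from \eq{commutator} at $t=0$.
The two $L_aL_b$ terms cancel.

The terms proportional to $L_a-e_{cj}$ in $F_h+F_I$ combine into an integral over $t$, since
\begin{equation}
 a_{L_b}E_j(L_b)-a_sE_j(0)=\int_0^{L_b}\df t\,a_t^2E_j(t)\big[\beta_0+B_c-B_j-\Delta_{cj}L_a\big]\,.
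\end{equation}
After adding them to $F_K$, the $L_a^2$ term in the square bracket of \eq{FK} becomes
\begin{equation}\label{eq:cancel}
 \frac{L_a^2}{2}\big[A_c(a_s-a_t)-A_j(a_{L_b}-a_t)\big]=-\frac{a_s^2\beta_0}{2}L_a^2\big[A_ct+A_j(L_b-t)\big]+\cO(1/L^2)\,.
\end{equation}
The term linear in $L_a$ becomes $a_sL_a(B_c+b_j)$, with
\begin{equation}\label{eq:b}
 b_j=\beta_0+B_c-B_j+r_{cj}+e_{cj}\Delta_{cj}=
 \begin{cases}\beta_0& j=c\,,\\ 3C_F&(c,j)=(q,g)\text{ or }(g,q)\,.\end{cases}
\end{equation}
Finally, expressing the PDFs at $\mu_b$ through those at $Q$ replaces $X_j$ by $X_j-a_sL_bX_j^b$.
With all PDFs at $\mu=Q$ we arrive at
\begin{align}\label{eq:twovar}
 F={}&\sum_j\int_0^{L_b}\!\df t\,a_tE_j(t)\Big\{\Big[1+a_sL_a(B_c+b_j)-\frac{a_s^2\beta_0}{2}L_a^2\big(A_ct+A_j(L_b-t)\big)\Big]X_j\nn\\
 &\hspace{3.5cm}-a_s\big(L_aX_j^a+L_bX_j^b\big)\Big\}\nn\\
 &+a_s\sum_jE_j(0)\,\cG_j-a_sE\Big[\sum_jX_j+\frac{A_c}{2}\big(1+a_sA_cL_b^2\big)X_0\Big]\,.
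\end{align}

\subsection{Analytic Results}\label{sec:results}

We set $L_a=L_b=L$ and $t=yL$ in \eq{twovar}, expand $a_t=a_s(1+a_s\beta_0t+\dots)$, and use \eq{Laplace}.
The NLP distribution is
\begin{equation}\label{eq:spectrum}
 \frac{\df\sigma^{\rm NLP}}{\df Q^2\df Y\df\tau}=\sum_c\hat\sigma_c^{\rm LO}\,F\big|_{L=-\ln\tau}+(x_a\leftrightarrow x_b)\,,
\end{equation}
where, up to terms $a_s^nL^m$ with $m\le2n-3$,
\begin{equation}\label{eq:master}
\boxed{\begin{aligned}
 F={}&a_sL\sum_j\int_0^1\df y\;e^{-a_sL^2[yA_c+(1-y)A_j]}\Big\{\big[1+a_sL\,U_j(y)-a_s^2L^3\,V_j(y)\big]X_j-a_sL\,\dot X_j\Big\}\\
 &+a_s\sum_je^{-a_sA_jL^2}\,\cG_j-a_s\,e^{-a_sA_cL^2}\Big[\sum_jX_j+\frac{A_c}{2}\big(1+a_sA_cL^2\big)X_0\Big]
\end{aligned}}
\end{equation}
with
\begin{align}
 U_j(y)&=b_j+\beta_0y+B_c(1+y)+B_j(1-y)\,,\nn\\
 V_j(y)&=\frac{\beta_0}{2}\big[A_c\,y(1+y)+A_j(1-y)(2+y)\big]\,.
\end{align}
This is our main result.
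Expanding $F=\sum_na_s^nF^{(n)}$ and writing $\ell=\ln\tau$, we find
\begin{align}
 F^{(1)}={}&-\ell\sum_jX_j+\sum_j(\cG_j-X_j)-\frac{A_c}{2}X_0\,,\label{eq:F1}\\
 F^{(2)}={}&\ell^3\sum_j\frac{A_c+A_j}{2}X_j+\ell^2\sum_j\Big[\omega^{(2)}_jX_j-\dot X_j-A_j\cG_j\Big]+\cO(\ell)\,,\label{eq:F2}\\
 F^{(3)}={}&-\ell^5\sum_j\frac{A_c^2+A_cA_j+A_j^2}{6}X_j\nn\\
 &+\ell^4\Big\{\sum_j\Big[-\omega^{(3)}_jX_j+\frac{A_c+A_j}{2}\dot X_j+\frac{A_j^2}{2}\cG_j\Big]+\frac{A_c^3}{4}X_0\Big\}+\cO(\ell^3)\,,\label{eq:F3}
\end{align}
where
\begin{align}
 \omega^{(2)}_j&=b_j+\frac{\beta_0+3B_c+B_j}{2}+A_c\,,\nn\\
 \omega^{(3)}_j&=(A_c+A_j)\Big(\frac{b_j}{2}+\frac{3\beta_0}{4}\Big)+B_c\frac{5A_c+4A_j}{6}+B_j\frac{A_c+2A_j}{6}+\frac{A_c^2}{2}\,.
\end{align}
A different choice of renormalization or factorization scale of order $Q$ first affects the terms $a_s^n\ell^{2n-3}$, so the coefficients above hold for any such choice.

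The hadronic definition of $0$-jettiness corresponds to $N_{a,b}=Ne^{\mp Y}$.
By \eq{degree} the LL term is proportional to $L_a^{n-1}L_b^n=L^{2n-1}+YL^{2n-2}+\dots$.
The result for that definition follows from the replacement $F\to e^Y\big(F-YF_{\rm LL}/\ell\big)$, with $Y\to-Y$ in the exchanged term of \eq{spectrum}.

\subsubsection{Drell-Yan}

Here $c=q$ runs over all quarks and antiquarks, and $j$ is $q$ or $g$, with
\begin{equation}
 X_q=4C_F\,f_{\bar q}(x_a)\big[x_bf_q'(x_b)-f_q(x_b)\big]\,,\qquad X_g=2T_F\,f_{\bar q}(x_a)f_g(x_b)\,.
\end{equation}
The standard tree level matrix elements are
\begin{equation}
 M_{\bar qq}=2C_F\frac{s_a^2+s_b^2+2s}{s_as_b}\,,\quad
 M_{\bar qg}=2T_F\frac{s^2+s_b^2-2s_a}{s\,s_b}\,,\quad
 M_{gq}=2T_F\frac{s^2+s_a^2-2s_b}{s\,s_a}\,.
\end{equation}
Inserting \eq{kin} gives the kernels of \eq{G},
\begin{equation}
 g_{\bar qq}=C_F\frac{(1-z)^2}{z}\,,\quad
 g_{\bar qg}=2T_F\Big[\frac{1}{(1-z)_+}+1-z\Big]\,,\quad
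 g_{gq}=T_F\Big[\frac1z+4z(1-z)\Big]\,.
\end{equation}
The NLL coefficients at NNLO and N$^3$LO are
\begin{align}
 F^{(2)}\big|_{\ell^2}={}&\Big(\frac32\beta_0+10C_F\Big)X_q+\Big(\beta_0+\frac{23}{2}C_F\Big)X_g-\dot X_q-\dot X_g-4C_F\cG_q-4C_A\cG_g\,,\\
 F^{(3)}\big|_{\ell^4}={}&-\big(10\beta_0C_F+32C_F^2\big)X_q-\Big[\frac{\beta_0}{3}(11C_F+13C_A)+24C_F^2+14C_FC_A\Big]X_g\nn\\
 &+4C_F\dot X_q+2(C_F+C_A)\dot X_g+8C_F^2\cG_q+8C_A^2\cG_g+16C_F^3X_0\,.\label{eq:DY3}
\end{align}
The $gg$ channel and the channels with two quarks of arbitrary flavor have no LL term.
They enter here through $\dot X_g$.

\subsubsection{Higgs Production in Gluon Fusion}

Now $c=\bar c=g$, and $j$ is a gluon or any of the $2n_f$ quarks and antiquarks, with
\begin{equation}
 X_g=4C_A\,f_g(x_a)\big[x_bf_g'(x_b)-f_g(x_b)\big]\,,\qquad X_q=2C_F\,f_g(x_a)f_q(x_b)\,.
\end{equation}
The matrix elements and the kernels that follow from them are
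\begin{align}
 M_{gg}&=2C_A\frac{1+s^4+s_a^4+s_b^4}{s\,s_as_b}\,,& g_{gg}&=4C_A\frac{1-z+4z^2-z^3+z^4}{z^2}\,,\nn\\
 M_{qg}&=2C_F\frac{s^2+s_b^2}{s_a}\,,& g_{qg}&=C_F\frac{4-4z+4z^2-z^3}{z^2}\,,\nn\\
 M_{gq}&=2C_F\frac{s^2+s_a^2}{s_b}\,,& g_{gq}&=2C_F\Big[\frac{1}{(1-z)_+}+\frac1z\Big]\,,\nn\\
 M_{\bar qq}&=4C_F^2\frac{s_a^2+s_b^2}{s}\,,& g_{\bar qq}&=4C_F^2\frac{(1-z)^2}{z}\,.
\end{align}
The NLL coefficients are
\begin{align}
 F^{(2)}\big|_{\ell^2}={}&\Big(\frac72\beta_0+4C_A\Big)X_g-\dot X_g-4C_A\cG_g\nn\\
 &+\sum_q\Big\{\Big(2\beta_0+\frac92C_F+4C_A\Big)X_q-\dot X_q-4C_F\cG_q\Big\}\,,\\
 F^{(3)}\big|_{\ell^4}={}&-\big(18\beta_0C_A+8C_A^2\big)X_g+4C_A\dot X_g+8C_A^2\cG_g+16C_A^3X_0\nn\\
 &+\sum_q\Big\{-\Big[\frac{\beta_0}{3}(19C_A+17C_F)+8C_A^2+8C_AC_F+10C_F^2\Big]X_q\nn\\
 &\hspace{1.5cm}+2(C_A+C_F)\dot X_q+8C_F^2\cG_q\Big\}\,.\label{eq:H3}
\end{align}

\subsection{Checks}

The $\ell^5$ term of \eq{F3} is $-8C_c^2X_c$ for $j=c$, where $C_q=C_F$ and $C_g=C_A$.
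After adding the exchanged term it gives $64C_c^3$ for the product of PDFs and $-32C_c^3$ for each PDF derivative.
For $j\ne c$ it gives $-\frac{16}{3}(C_A^2+C_AC_F+C_F^2)$, multiplied by $T_F$ for Drell-Yan and by $C_F$ for Higgs production.
These are the N$^3$LO coefficients of ref.~\cite{Vita:2024ypr}, which were obtained there from two-loop amplitudes.

At lower orders, the $\ell^3$ term of \eq{F2} agrees with refs.~\cite{Moult:2016fqy,Moult:2017jsg}.
Equation~\eqref{eq:F1} is the NLO correction calculated in ref.~\cite{Ebert:2018lzn}, in a form that differs by an integration by parts in $z$.
At all orders, the LL part of the $y$ integral in \eq{master} has the form of the soft quark Sudakov of refs.~\cite{Moult:2019uhz,Beneke:2020ibj}.

The terms with one power of $L_b$ fewer than the maximum are tested by \eq{degree}.
Each of eqs.~\eqref{eq:FK}--\eqref{eq:FI} contains terms $a_s^nL_a^nL_b^{n-1}$, which \eq{degree} forbids.
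Equation~\eqref{eq:cancel} shows that they cancel for every $n$.
This was not imposed, and it ties our two one-loop calculations to the $\ln^2(1-z)$ terms in \eq{P1}.

Two further properties were not put in.
First, although $r_{qg}$ and $r_{gq}$ are very different, \eq{b} gives $b_j=B_q$ whenever the emitted soft parton is a quark, and $b_j=B_g$ when it is a gluon.
Second, the running coupling terms of eqs.~\eqref{eq:E} and \eqref{eq:cancel} combine into the expansion of
\begin{equation}
 -\int_0^{L_a}\df t''\Big[A_c\int_0^t\df t'\,a_{t'+t''}+A_j\int_t^{L_b}\df t'\,a_{t'+t''}\Big]\,.
\end{equation}
This is a Sudakov exponent with the coupling evaluated at the transverse momentum of the vetoed gluon, as expected~\cite{Amati:1980ch}.

\section{Size of the Corrections}\label{sec:size}

We have not evaluated our results with realistic PDFs or compared them with Monte Carlo data.
Their size can be illustrated in a model that is solvable by hand.
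We take the $q\bar q$ channel of Drell-Yan with $f_q,f_{\bar q}\propto x^{-2}$ for all $x>0$, and we keep only the $q\to q$ splitting.
The convolutions become second moments,
\begin{equation}
 X_q=-12C_FX_0\,,\qquad\dot X_q=-\frac{16}{3}C_FX_q\,,\qquad\cG_q=\frac{40}{3}C_FX_0\,.
\end{equation}
For $n_f=5$, the ratios of NLL to LL coefficients in \eq{NLPseries} are
\begin{equation}
 \frac{c_{1,0}}{c_{1,1}}=\frac{35}{18}\approx1.9\,,\qquad
 \frac{c_{2,2}}{c_{2,3}}=\frac{3\beta_0}{8C_F}+\frac{89}{18}\approx7.1\,,\qquad
 \frac{c_{3,4}}{c_{3,5}}=\frac{5\beta_0}{4C_F}+\frac{143}{18}\approx15\,.
\end{equation}
About half of the last ratio is the $\beta_0$ term, which does not depend on the shape of the quark PDFs.

The N$^3$LO slicing error is
\begin{equation}
 a_s^3\,\tauc\big[c_{3,5}\ln^5\tauc+(c_{3,4}-5c_{3,5})\ln^4\tauc+\dots\big]\,.
\end{equation}
In the model, at $\tauc=10^{-3}$ the second term is about $1.5$ times the first and has the opposite sign.
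This suggests that the assumption $c_{3,4}=c_{3,5}$ can substantially underestimate the error left after subtracting the LL term.
It also suggests that the lower logarithms, which remain unknown, may still matter at such values of $\tauc$.

\section{Conclusions}\label{sec:conc}

We have calculated the NLL power corrections to the $0$-jettiness distribution for Drell-Yan and gluon-fusion Higgs production, in all partonic channels and differential in $Q$ and $Y$.
The result is a closed formula for all orders, which we expanded explicitly at NNLO and N$^3$LO.
It involves only one-dimensional convolutions and first derivatives of the PDFs.
Including it in the subtraction term lowers the slicing error from $\tauc\ln^4\tauc$ to $\tauc\ln^3\tauc$ at N$^3$LO, and from $\tauc\ln^2\tauc$ to $\tauc\ln\tauc$ at NNLO.

Fiducial power corrections can be treated separately by Projection-to-Born improved slicing~\cite{Ebert:2019zkb,Vita:2024ypr}.
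For Drell-Yan observables that resolve the lepton angles, one would also need the angular dependence of the tree level kernels $g_{ij}$.

The method extends to lower logarithms.
By \eq{degree}, the tower $a_s^n\ln^{2n-1-k}\tau$ is fixed for all $n$ by $h$ and $I$ through $k$ loops and by the splitting functions and $\beta$ function through $k+1$ loops.
The $\ln^3\tau$ term at N$^3$LO therefore requires no new calculation beyond two loops.

\end{document}
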